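\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Uniqueness by cancellation for autoregressive models\\
with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the uniqueness theorem of De Santis and
Piccioni for binary processes whose conditional mean is a linear function of
the entire past. After a fixed number of conditionings, each nonconstant
moment becomes an average of signed moments, two of which cancel. The supremum
$M$ of the differences between the moments of two compatible laws therefore
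satisfies $M\leq(1-2c)M$ with $c>0$. No assumption on the decay of the
coefficients is needed. The same cancellation gives a perfect simulation
algorithm.
\end{abstract}

\medskip \noindent \textbf{keywords:} Chains with complete connections,
Uniqueness, Duality, Perfect simulation.

\section{Introduction and main definitions}

This paper is about two-sided sequences of random signs, in which the law of
each sign depends linearly on all the earlier ones. Let $G=\{-1,+1\}$, and let
$\theta=\{\theta_k, k\in\mathbb{N}_+\}$ be real numbers with
$\sum_{k}|\theta_k|=1$. We put
\[
A=\{k\in\mathbb{N}_+:\theta_k\neq0\},\qquad
s_k=\operatorname{sign}(\theta_k)\quad\text{for } k\in A,
\]
and we study the transition kernel
\[
p^{\theta}(g\,|\,w_{-1},w_{-2},\ldots)
=\frac12+\frac g2\sum_{k\in A}\theta_k w_{-k},\qquad g\in G.
\]
Background on kernels with infinite memory can be found in \cite{CFF,FM05}.
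The law of a sign is determined by its mean, so the usual notion of
compatibility takes the following form.

\begin{definition}\label{def:compatible}
A $G$-valued process $\mathbf{X}=\{X_n,n\in\mathbb{Z}\}$, or its law, is
\emph{compatible} with $p^{\theta}$ when
\begin{equation}\label{compat}
E(X_n\,|\,X_{n-1},X_{n-2},\ldots)=\sum_{k\in A}\theta_kX_{n-k}
\quad\text{a.s., for every } n\in\mathbb{Z}.
\end{equation}
\emph{Uniqueness} means that exactly one law on $G^{\mathbb{Z}}$ is
compatible. Stationarity is not assumed.
\end{definition}

The main theorem of De Santis and Piccioni \cite[Theorem 2]{DP13} asserts
uniqueness under three hypotheses:
\begin{itemize}
\item[i)] $\gcd(A)=1$;
\item[ii)] $\theta_a<0$ for some even $a$, or $\theta_a<0<\theta_b$ for some
odd $a$ and $b$;
\item[iii)] $\sum_{k\geq1}\big(\sum_{m\geq k}|\theta_m|\big)^2<\infty$.
\end{itemize}
We shall use only one consequence of i) and ii), namely the presence of two
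lags of the following kind.

\begin{definition}\label{def:frustrated}
Two elements $a,b$ of $A$, with least common multiple $L$, form a
\emph{frustrated pair} if
\begin{equation}\label{frustrated}
s_a^{L/a}=-s_b^{L/b}.
\end{equation}
\end{definition}

Thus the product of the signs collected in going back $L$ units of time
depends on whether one takes steps of length $a$ or of length $b$. The
existence of such a pair decides the uniqueness problem. The negative half of
this statement is easy.

\begin{theorem}\label{nonunique}
If $A$ contains no frustrated pair, uniqueness fails for $p^{\theta}$.
\end{theorem}

Our purpose is to give a simple proof of the positive half, which contains the
theorem of \cite{DP13}.

\begin{theorem}\label{unique}
If $A$ contains a frustrated pair, exactly one law is compatible with
$p^{\theta}$. In particular this is the case under {\rm i)} and {\rm ii)},
whether or not {\rm iii)} holds.
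\end{theorem}

Let us compare with earlier work. In \cite{DP13} each site copies, up to sign,
a randomly chosen earlier site, and the ancestry of a site is a backward random
walk. The influence of the boundary on one site is shown to vanish by a renewal
argument, which counts the occurrences of two paths of opposite sign along the
walk. To pass to several sites the walks must coalesce. This is where iii) is
used, through a recurrence theorem for reflected random walks \cite{PW11}. In
\cite{DP15} the same authors removed iii), as an application of a theory of
irreducibility and periodicity for families of stochastic matrices, again built
on the backward walks. They also corrected the claim in \cite{DP13} that i) is
necessary, by reducing the general case to $\gcd(A)=1$. So the characterization
of uniqueness is due to them, in a different formulation. Our contribution is
the proof. It treats all finite sets of sites by a single inequality, and it
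needs no random walk asymptotics, coalescence, coupling or induction on the
number of sites.

The ingredients have precedents. The copying rule and the idea of exchanging
two paths of opposite sign come from \cite{DP13}; unsatisfied cycles play a
similar part for signed voter models \cite{GLS,AMM}. Letting the dynamics act
on products of spins is the classical duality method \cite{HS}, and a
contraction on such products, supplied by the noise, proves ergodicity for some
cellular automata \cite[Section 5]{MST}. Removing a common mass from two
weights is Doeblin's device. The observation made here is that, if the two
paths start from the \emph{last} site of a product, exchanging them reverses
the sign of the whole product, whatever its other factors are.

Section 2 contains the proof of Theorem \ref{nonunique}. Section 3 contains the
entire proof of Theorem \ref{unique} and does not depend on Section 2. Section
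4 turns the argument into a simulation algorithm.

\section{Frustrated pairs and nonuniqueness}

Following \cite{DP13}, call $\mathbf{x}\in G^{\mathbb{Z}}$ \emph{coherent} if
$x_n=s_kx_{n-k}$ for all $n\in\mathbb{Z}$ and $k\in A$. In this case
$\sum_k\theta_kx_{n-k}=x_n$, so the point masses at $\mathbf{x}$ and
$-\mathbf{x}$ are two different compatible laws.

\begin{proof}[Proof of Theorem \ref{nonunique}]
Let $d=\gcd(A)$ and choose $a\in A$ with $a/d$ odd. For any $b\in A$ the
hypothesis gives $s_a^{L/a}=s_b^{L/b}$, where $L=\operatorname{lcm}(a,b)$.
Raising both sides to the integer power $ab/(dL)$ we get
$s_a^{b/d}=s_b^{a/d}=s_b$. Hence $x_n=s_a^{\lfloor n/d\rfloor}$ defines a
coherent configuration.
\end{proof}

\section{Cancelling monomials and uniqueness}

A \emph{monomial} is a function $f(\mathbf{x})=\pm\prod_{j\in S}x_j$ on
$G^{\mathbb{Z}}$, where $S\subset\mathbb{Z}$ is finite and possibly empty. We
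write $\mu(f)$ for its mean under a law $\mu$. For $j\in\mathbb{Z}$ and
$k\in A$, let $R_j^kf$ be obtained from $f$ by the substitution
\[
x_j\longmapsto s_kx_{j-k}.
\]
Since $x_i^2=1$, this is again a monomial. If all the variables of $f$ have
index at most $j$, then those of $R_j^kf$ have index at most $j-1$, and for
every compatible $\mu$
\begin{equation}\label{onestep}
\mu(f)=\sum_{k\in A}|\theta_k|\,\mu(R_j^kf).
\end{equation}
Indeed, if $x_j$ occurs in $f$ we condition on the earlier variables and apply
\eqref{compat}; if it does not, $R_j^kf=f$ for all $k$.

Now fix a frustrated pair $a,b$, with least common multiple $L$, and let the
variables of $f$ have index at most $n$. Applying \eqref{onestep} successively
at $j=n,n-1,\ldots,n-L+1$ we obtain
\begin{equation}\label{block}
\mu(f)=\sum_{\bk\in A^L}\pi(\bk)\,\mu(f_{\bk}),
\end{equation}
where, for a word $\bk=(k_0,\ldots,k_{L-1})$,
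\[
f_{\bk}=R_{n-L+1}^{k_{L-1}}\cdots R_{n-1}^{k_1}R_n^{k_0}f,
\qquad \pi(\bk)=\prod_{i=0}^{L-1}|\theta_{k_i}|.
\]
The weights $\pi(\bk)$ are positive and their sum is $1$. We single out two
words $\bu$ and $\bv$, which differ only in their first letter:
\[
u_0=a,\qquad v_0=b,\qquad
u_i=v_i=\begin{cases}a&\text{if $a$ divides $i$,}\\
b&\text{otherwise,}\end{cases}\qquad 0<i<L.
\]

\begin{lemma}\label{cancel}
If $n$ is the largest index occurring in the monomial $f$, then
$f_{\bu}=-f_{\bv}$.
\end{lemma}

\begin{proof}
Write $f=x_nh$, where $h$ is a monomial in earlier variables. Substitutions act
on each factor separately. The first one leaves $h$ unchanged, and the others
are the same for both words, so $h$ has the same image under $\bu$ and $\bv$.
Next, $u_i=a$ whenever $a$ divides $i$. Also $v_i=b$ whenever $b$ divides $i$,
because $a$ and $b$ have no common multiple strictly between $0$ and $L$. The
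two words therefore act on $x_n$ by
\begin{align*}
\bu:\quad &x_n\mapsto s_ax_{n-a}\mapsto\cdots\mapsto s_a^{L/a}x_{n-L},\\
\bv:\quad &x_n\mapsto s_bx_{n-b}\mapsto\cdots\mapsto s_b^{L/b}x_{n-L},
\end{align*}
and the results are opposite by \eqref{frustrated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\mu$ and $\nu$ be compatible laws, and set
\[
M=\sup_{f\text{ monomial}}|\mu(f)-\nu(f)|\leq2,
\qquad c=\min\{\pi(\bu),\pi(\bv)\}>0.
\]
Let $f$ be a nonconstant monomial and $n$ its largest index. By Lemma
\ref{cancel}, the identity \eqref{block} remains true, for $\mu$ and for $\nu$,
when $c$ is subtracted from both $\pi(\bu)$ and $\pi(\bv)$. The new weights are
nonnegative with sum $1-2c$, and every $f_{\bk}$ is a monomial. Hence
\begin{equation}\label{contraction}
|\mu(f)-\nu(f)|\leq(1-2c)M.
\end{equation}
For constant $f$ the left side is zero. Thus $M\leq(1-2c)M$, which forces
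$M=0$. The indicator $\prod_{j\in S}(1+g_jx_j)/2$ of a cylinder is a linear
combination of monomials, so $\mu=\nu$.

Existence follows from the usual compactness argument. Let $\mu_r$ be the law
of the process which equals $+1$ up to time $-r$ and then evolves by
$p^{\theta}$. Condition \eqref{compat} at time $n$ is equivalent to the
identities $\mu(x_nh)=\sum_k\theta_k\,\mu(x_{n-k}h)$, for all monomials $h$ in
the variables before $n$. These hold for $\mu_r$ when $-r<n$. By dominated
convergence they hold, for all $n$, for any weak limit point of $\mu_r$ as
$r\to\infty$.

It remains to find a frustrated pair under i) and ii). If $a$ is even and
$\theta_a<0$, take an odd $b\in A$, which exists by i); then $L/a$ is odd and
$L/b$ is even. If $a,b$ are odd and $\theta_a<0<\theta_b$, then $L/a$ is odd
and $s_b=1$. In both cases $s_a^{L/a}=-1$ and $s_b^{L/b}=1$.
\end{proof}

As an illustration take $\theta_1=\frac12$ and $\theta_2=-\frac12$, with $a=2$
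and $b=1$, so that $\bu=(2,1)$ and $\bv=(1,1)$. The words $(1,1)$, $(2,1)$,
$(1,2)$, $(2,2)$ have weight $\frac14$ each, and they send $x_0x_{-1}$ to $1$,
$-1$, $1$, $x_{-2}x_{-3}$ respectively. The first two terms cancel, leaving
$\mu(x_0x_{-1})=\frac14+\frac14\mu(x_{-2}x_{-3})$. Iteration gives
$\mu(x_0x_{-1})=\frac13$.

\section{Perfect simulation and conclusions}

In \cite{DP13} the uniqueness theorem comes with an algorithm, which stops when
all the backward walks have coalesced. An exact algorithm that does not require
coalescence is given in \cite[Section 6]{DP15}. Lemma \ref{cancel} also yields
one, with an explicit bound on its cost. We keep the notation of Section 3 and
call $\mu$ the compatible law.

Let $S\subset\mathbb{Z}$ be finite and nonempty, and let $n=\max S$. The $L$
substitutions prescribed by a word $\bk$ send each $x_j$, $j\in S$, to a single
signed variable. We denote it by $\varepsilon_j(\bk)\,x_{t_j(\bk)}$.

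\medskip
\noindent{\em Recursive algorithm $\operatorname{Sample}(S)$ for producing
$(X_j,\,j\in S)$}

\begin{itemize}
\item[1.] If $S$ is empty, return the empty vector. Otherwise set $n=\max S$.
\item[2.] Draw a word $\bK$ from $\pi$. If $\bK\in\{\bu,\bv\}$, mark the call
with probability $c/\pi(\bK)$.
\item[3.] Set $S'=S\setminus\{n\}$ if the call is marked, and $S'=S$ otherwise.
\item[4.] Using fresh randomness, compute
$\mathbf{Y}=\operatorname{Sample}(\{t_j(\bK):j\in S'\})$.
\item[5.] Return $\varepsilon_j(\bK)\,Y_{t_j(\bK)}$ at each $j\in S'$. If the
call is marked, return an independent fair sign at $n$.
\end{itemize}

\begin{proposition}\label{simulation}
The number $N$ of calls with a nonempty argument satisfies
$E(N)\leq|S|/(2c)$. The law of the output is the marginal of $\mu$ on $S$.
\end{proposition}

\begin{proof}
Given the previous calls, a call with a nonempty argument is marked with
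probability $2c$. The size of the argument never increases, and it decreases
after a marked call. This gives the bound on $E(N)$.

Suppose that in step 4 of the first call we read $\mathbf{Y}$ from an
independent process $\mathbf{X}$ with law $\mu$. By \eqref{block}, applied to
all monomials with variables in $S$, the vector
$\mathbf{Z}=(\varepsilon_j(\bK)X_{t_j(\bK)},\,j\in S)$ has the required law. If
the call is unmarked, the output is $\mathbf{Z}$. Given that it is marked,
$\bK$ is uniform on $\{\bu,\bv\}$ and independent of $\mathbf{X}$. By the proof
of Lemma \ref{cancel}, the two words give the same $Z_j$ for $j<n$ and opposite
values of $Z_n$. So $Z_n$ is then a fair sign independent of the other
coordinates, as in step 5. The output thus has the law of $\mathbf{Z}$.

By induction on $m$, the output also has the required law if $\mathbf{Y}$ is
read from $\mathbf{X}$ in the $m$-th call instead of the first. This modified
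procedure agrees with the algorithm on the event $\{N\leq m\}$, whose
probability tends to $1$ as $m\to\infty$.
\end{proof}

Each call draws $L$ lags from the distribution $\{|\theta_k|\}$, so the mean
number of lags drawn is at most $L|S|/(2c)$. Since
$c\geq\min\{|\theta_a|,|\theta_b|\}^L$, both this bound and the contraction
\eqref{contraction} are controlled by one frustrated pair. The remaining
coefficients enter only through $\sum_k|\theta_k|=1$, which explains why
condition iii) can be dropped. We have treated only the binary kernels of
\cite{DP13}; for imitation kernels on larger alphabets see \cite{DP15}.

\end{document}
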